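\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\res}{\mathrm{res}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tE}{\widehat{\mathcal{E}}}
\newcommand{\tH}{\widehat{H}}
\newcommand{\dbar}{\bar{\mathfrak{d}}}

\title{Invertible $E$-Modules in $C_4$-Spectra by Descent along $C_4/C_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Beaudry, Bobkova, Hill and Stojanoska that the Picard group of height $2$ Morava $E$-theory in $C_4$-spectra is $\Z/32\oplus\Z/2$, including its Mackey functor structure. We pass from $C_2$ to $C_4$ with the Tate spectral sequence of the quotient group, which ends after five pages because $a_\sigma^5=0$. The proof uses neither the $C_4$ homotopy fixed point spectral sequence nor the Picard spectral sequence.
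\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The fixed points $E^{hG}$ of Morava $E$-theory under finite subgroups $G$ of the Morava stabilizer group are among the few approximations to the $K(n)$-local sphere whose invertible modules can be classified. Baker and Richter \cite{BR} treated the trivial group. Building on the descent methods of Mathew and Stojanoska \cite{MS}, Heard, Mathew and Stojanoska \cite{HMS} treated height $p-1$, and Heard, Li and Shi \cite{HLS} treated $G=C_2$ at every height. In each of these cases the suspension generates the Picard group. Beaudry, Bobkova, Hill and Stojanoska \cite{BBHS} discovered that this fails for $C_4$ at height $2$.

Their result is best stated equivariantly. Write $\Pic_G(E)$ for the Picard group of $K(2)$-local $E$-modules in genuine $G$-spectra, which Galois descent identifies with $\Pic(E^{hG})$. Restriction and the norm make these groups into a Mackey functor. Let $\sigma$ be the sign representation of $C_4$.

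\begin{thm}[\cite{BBHS}]\label{thm:main}
Let $k=\overline{\F}_2$, let $\Gamma$ be a height $2$ formal group law over $\F_2$, and let $E=E(k,\Gamma)$. For any cyclic subgroup $C_4$ of order $4$ in the stabilizer group $\G(k,\Gamma)$,
\begin{align*}
\Pic_{C_4}(E)&\cong \Z/32\{E\wedge S^1\}\oplus\Z/2\{E\wedge S^{7+\sigma}\},\\
\Pic_{C_2}(E)&\cong \Z/16\{E\wedge S^1\},\\
\Pic_{e}(E)&\cong \Z/2\{E\wedge S^1\}.
\end{align*}
In terms of these generators, the restrictions and transfers are
\[
\res^4_2=\begin{bmatrix}1&8\end{bmatrix},\qquad
\tr_2^4=\begin{bmatrix}26\\1\end{bmatrix},\qquad
\res^2_1=1,\qquad \tr_1^2=0.
\]
\end{thm}

The proof in \cite{BBHS} computes the whole $RO(C_4)$-graded Mackey functor homotopy fixed point spectral sequence of $E$. Its differentials, of lengths $3$, $5$, $7$, $11$ and $13$, come from the slice computation of Hill, Hopkins and Ravenel \cite{HHRC4}. The upper bound then needs two Bockstein spectral sequences for $H^1(C_4,E_0^\times)$, and the Picard spectral sequence, where one differential is obtained from an exotic transfer. Duan, Hill, Li, Liu, Shi, Wang and Xu \cite{DHL} have since streamlined the slice computation and proved $RO(G)$-graded periodicities at all heights. We know of no other proof of the upper bound.

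The proof given here needs only the two families of differentials for $C_2$, due to Hahn and Shi \cite{HS}. We show that
\[
0\longrightarrow \Z/4\{E\wedge S^{\sigma-1}\}\longrightarrow \Pic_{C_4}(E)\xrightarrow{\ \res\ }\Z/16\longrightarrow 0
\]
is exact, and solve the extension, using the Tate spectral sequence for the action of $C_4/C_2$ on $E^{hC_2}$. The vanishing of $\pi_1MO$ implies that $a_\sigma^5=0$, so there is a class $w$ in this spectral sequence with $d_5w=1$. Multiplication by $w$ is then a contracting homotopy for the fifth page of every module. Since $w^2=0$, a nonzero multiple of $w$ on that page must support a differential. In the case we need, the only available target is the generator of the module, which therefore lifts to the $C_4$-fixed points. The same class $w$ shows that $E$ is not $16$-periodic. Thus the lower bound, the upper bound and the extension all come from one argument.

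Several ingredients are borrowed. The use of representation spheres and norms, and our coordinates on $E_*$, follow \cite{BBHS,HHRC4}, and Lemma~\ref{lem:split} is a variant of the description of $E_0$ in \cite{BBHS}. The case of $C_2$ is due to \cite{HLS}; we reprove it, replacing the unstable differential of \cite{MS} by its elementary counterpart for modules, Lemma~\ref{lem:module}. Proposition~\ref{prop:euler} is essentially the first case of the Slice Differentials Theorem of \cite{HHR}. Forcing differentials from the death of the unit in a Tate spectral sequence is a known technique, see for example \cite{DLS}, and Tate spectral sequences for $C_4/C_2$ are used in \cite{MSZ} to study norms of Real bordism. Our contribution is the descent argument of Section~\ref{sec:tate}, together with the explicit formula in Lemma~\ref{lem:sign}.

\subsection*{Organization}
Section~\ref{sec:prelim} fixes conventions. In Section~\ref{sec:E} we choose coordinates on $E_*$ and prove that $a_\sigma^5=0$. Section~\ref{sec:C2} computes $\Pic_{C_2}(E)$, and Section~\ref{sec:alg} describes the action of $C_4/C_2$ on $\pi_*^{C_2}E$. Section~\ref{sec:tate} contains the descent argument, and Section~\ref{sec:pic} deduces Theorem~\ref{thm:main}.

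\section{Preliminaries}\label{sec:prelim}

\subsection{Equivariant homotopy theory}
A $G$-spectrum $Y$ is \emph{cofree} if $Y\to F(EG_+,Y)$ is an equivalence. We regard $E$ as a cofree commutative $C_4$-ring spectrum \cite{GH}, \cite[Theorem 2.4]{HM}, and write $E_*=\pi_*^eE$. The ring $E_0$ is a power series ring in one variable over $\W=W(k)$, with maximal ideal $\m$.

Fix a generator $\gamma$ of $C_4$ and put $Q=C_4/C_2$. As $\mathrm{Gal}(k/\F_2)$ is torsion free, $\gamma$ is an automorphism of $\Gamma$ over $k$ and acts $\W$-linearly on $E_*$. Its square is the formal inverse, which acts on $E_{2n}$ by $(-1)^n$.

\begin{lem}\label{lem:cofree}
Let $G\subseteq C_4$ and let $M\in\Pic_G(E)$. Then $\pi_*^eM$ is free of rank one over $E_*$, and $M$ is cofree. Moreover, $M\simeq E\wedge S^V$ if and only if some element of $\pi_V^GM$ restricts to a generator of $\pi_*^eM$.
\end{lem}

\begin{proof}
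Dualizable $K(2)$-local $E$-modules are perfect \cite[Proposition 10.11]{Mat}. An invertible module over an even periodic commutative ring spectrum with regular local $\pi_0$ is a suspension of the unit \cite{BR}, \cite[Theorem 2.4.6]{MS}. This gives the first claim. The module $M\simeq F_E(M^{-1},E)$ is cofree because $E$ is. Finally, a map $E\wedge S^V\to M$ of cofree spectra is an equivalence exactly when its underlying map is.
\end{proof}

In particular, $\Pic_e(E)=\Z/2$, and an element of $\pi_V^GE$ is a unit if its underlying class is. The lemma also holds for invertible modules without $K(2)$-localization, so our proof covers both versions of $\Pic_G(E)$.

\subsection{Representations of $C_2$ and $C_4$}
Let $\sigma_2$ be the sign representation of $C_2$, and let $\lambda$ be $\mathbb{C}$ with $\gamma$ acting by $i$. The regular representations are $\rho_2=1+\sigma_2$ and $\rho_4=1+\sigma+\lambda$. We set
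\[
\tau=\sigma-1.
\]
The Euler class $a_V\in\pi^G_{-V}S^0$ is the inclusion $S^0\to S^V$. We denote the class of $E\wedge S^V$ in $\Pic_G(E)$ simply by $V$.

\subsection{Modules over spectral sequences}
For each spectral sequence below, the pages $\cE_n(M)$ are modules over the rings $\cE_n(E)$, and the differentials obey the Leibniz rule.

\begin{lem}\label{lem:module}
Suppose that $\cE_n(M)$ is free over $\cE_n(E)$ on a class $\iota$, and write $d_n\iota=z\iota$. Then $d_nz=z^2$. If $z=0$, then $\cE_{n+1}(M)$ is free over $\cE_{n+1}(E)$ on $\iota$.
\end{lem}

\begin{proof}
The class $z$ has total degree $-1$, so $0=d_nd_n\iota=(d_nz-z^2)\iota$. If $z=0$, multiplication by $\iota$ is an isomorphism of chain complexes.
\end{proof}

\section{The $C_4$-spectrum $E$ and the nilpotence of $a_\sigma$}\label{sec:E}

This section extracts what we need from Real bordism. Let $X$ be the $2$-localization of $N_{C_2}^{C_4}MU_{\mathbb{R}}$. We use the following facts.
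\begin{enumerate}
\item $X$ is a $(-1)$-connected commutative $C_4$-ring spectrum. Its underlying spectrum is $(MU\wedge MU)_{(2)}$, where $\gamma$ exchanges the factors and conjugates one of them, and $\Phi^{C_4}X\simeq MO$ \cite[\S5]{HHR}.
\item There is a class $\bar r_1\in\pi_{\rho_2}^{C_2}X$, with underlying class $r_1$, such that $r_1,\gamma r_1$ is a basis of $\pi_2^eX$ \cite[Corollary 5.49]{HHR}.
\item The norm of a Real orientation of $E$ gives a $C_4$-map $\varphi\colon X\to E$, whose underlying map is a map of homotopy ring spectra \cite[Theorem 1.1]{HS}.
\end{enumerate}

\subsection{Coordinates on $E_*$}

\begin{lem}\label{lem:r}
The class $r=\varphi(r_1)\in E_2$ is a unit. If $\mu_0\in E_0$ is defined by $\gamma r=(1-\mu_0)r$, then $E_0=\W[\![\mu_0]\!]$.
\end{lem}

\begin{proof}
Let $v\in\pi_2MU$ be the coefficient of $x^2$ in the $2$-series. By Lubin--Tate theory, $\varphi(v)$ generates the one-dimensional $k$-vector space $L=\m E_2/(2,\m^2)E_2$. Modulo $2$, the class $v$ is unchanged by strict isomorphisms, so its image in $\pi_2^eX/2$ is fixed by $\gamma$. That image is nonzero, and hence equals $r_1+\gamma r_1$. Therefore
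\[
\varphi(v)\equiv r+\gamma r\equiv\mu_0r \pmod 2 ,
\]
where the second congruence applies once $r$ is known to be a unit. A $2$-group acts trivially on a line in characteristic $2$. So if $r$ were in $\m E_2$, then $r+\gamma r$ would vanish in $L$, a contradiction. Thus $r$ is a unit, and $\mu_0r$ generates $L$, which means that $\m=(2,\mu_0)$.
\end{proof}

Put $\mu_1=\gamma\mu_0$ and $\delta=r\cdot\gamma r\in E_4$. The equation $\gamma^2r=-r$ gives
\begin{equation}\label{eq:action}
\gamma\delta=-\delta,\qquad \mu_1=\frac{2-\mu_0}{1-\mu_0}.
\end{equation}
The classes
\[
\bar r=\varphi(\bar r_1)\in\pi_{\rho_2}^{C_2}E,\qquad
\dbar=\varphi(N_{C_2}^{C_4}\bar r_1)\in\pi_{\rho_4}^{C_4}E
\]
have underlying classes $r$ and $\pm\delta$, so both are units.

\subsection{Euler classes}

\begin{prop}\label{prop:euler}
In $\pi_\star^{C_4}E$ we have $a_\sigma^3a_\lambda=0$ and $a_\sigma^5=0$.
\end{prop}

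\begin{proof}
The class $a_\sigma^3a_\lambda N_{C_2}^{C_4}\bar r_1$ lies in $\pi_{1-2\sigma}^{C_4}X=\pi_1^{C_4}(S^{2\sigma}\wedge X)$. The space $S^{\infty\sigma}$ is obtained from $S^{2\sigma}$ by attaching cells of dimension at least $3$, and $X$ is $(-1)$-connected. Hence this group is
\[
\pi_1^{C_4}(S^{\infty\sigma}\wedge X)=\pi_1\Phi^{C_4}X=\pi_1MO=0.
\]
Applying $\varphi$ and dividing by $\dbar$ gives the first relation. The map $z\mapsto z^2$ is an equivariant map $S^\lambda\to S^{2\sigma}$ fixing $0$ and $\infty$. So $a_\lambda$ divides $a_\sigma^2$, and the second relation follows.
\end{proof}

\section{The $C_2$ homotopy fixed point spectral sequence}\label{sec:C2}

Here we recall the groups $R_*=\pi_*^{C_2}E$ and compute $\Pic_{C_2}(E)$. Put $\cO=E_0/2=k[\![\mu_0]\!]$ and $\eta_0=a_{\sigma_2}\bar r\in R_1$. The spectral sequence converging to $R_*$ starts from
\[
\cE_2(E)=H^*(C_2,E_*)=E_0[r^{\pm2},\eta_0]/(2\eta_0).
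\]
The class $\eta_0^sr^{2j}$ has filtration $s$ and stem $s+4j$. For $s>0$ it corresponds to $r^{s+2j}$ under the $\gamma$-equivariant identification $H^s(C_2,E_{2s+4j})=E_{2s+4j}/2$.

\begin{thm}[{Hahn--Shi \cite[Theorem 1.2]{HS}}]\label{thm:HS}
The class $\eta_0$ and the elements of $E_0$ are permanent cycles. All differentials follow by the Leibniz rule from
\[
d_3(r^2)=f\eta_0^3,\qquad d_7(r^4)=c\,\eta_0^7,
\]
where $f$ is a generator of the ideal $\mu_0\cO$ and $c\in k^\times$.
\end{thm}

In \cite{HS} this is stated over $\F_4$ and for a particular unit in $E_2$. The form above results from extending scalars and changing the unit.

On the seventh page, for $s\geq3$, the coefficient group of $\eta_0^sr^{2j}$ is $k$ when $j$ is even and $0$ when $j$ is odd. On $\cE_8(E)=\cE_\infty(E)$, the nonzero coefficient groups are
\begin{equation}\label{eq:Einf}
\begin{array}{c|ccc}
 & s=0 & s=1,2 & 3\leq s\leq 6\\ \hline
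j\equiv0 \bmod 4 & E_0&\cO&k\\
j\equiv2 \bmod 4 & \m&\mu_0\cO&\\
j\text{ odd} & 2E_0&&
\end{array}
\end{equation}

\begin{prop}[\cite{HLS}]\label{prop:C2}
The group $\Pic_{C_2}(E)$ is cyclic of order $16$, generated by $E\wedge S^1$.
\end{prop}

\begin{proof}
Let $M$ be invertible and let $\iota$ generate $\pi_*^eM$. Since $\gamma^2$ acts trivially on the domain $E_0$, it sends $\iota$ to $\pm\iota$. Replacing $\iota$ by $r\iota$ if necessary, we may assume $\iota$ is fixed. Then $\cE_2(M)$ is free on $\iota$. The $(-1)$-stem of $\cE_2(E)$ lies in filtrations congruent to $3$ modulo $4$, so the first two differentials to consider are $d_3$ and $d_7$.

Write $d_3\iota=g\eta_0^3r^{-2}\iota$ with $g\in\cO$. Lemma~\ref{lem:module} gives $gf=g^2$, so $g=0$ or $g=f$. Accordingly $\iota$ or $r^2\iota$ is a $d_3$-cycle. Rename it $\iota$; then $\cE_7(M)$ is free on $\iota$.

Write $d_7\iota=\alpha\eta_0^7r^{-4}\iota$ with $\alpha\in k$. The lemma gives $\alpha c=\alpha^2$, so $\iota$ or $r^4\iota$ is a $d_7$-cycle. Now $\cE_8(M)$ is free on this class, and so vanishes in filtrations above $6$. The generator therefore lifts to $\pi_*^{C_2}M$, and $M$ is a suspension of $E$ by Lemma~\ref{lem:cofree}.

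By \eqref{eq:Einf}, the image of $R_n\to E_n$ contains a unit exactly when $16$ divides $n$.
\end{proof}

\section{The algebraic action of $C_4/C_2$}\label{sec:alg}

In this section we compute the Tate cohomology of $Q$ with coefficients in $R_t$ for $-10\leq t\leq 2$, and normalize the generator of an invertible module. By \eqref{eq:action},
\[
\mu:=\mu_0+\mu_1=\frac{2-\mu_0^2}{1-\mu_0},\qquad
\theta:=\mu_1-\mu_0=\frac{2-2\mu_0+\mu_0^2}{1-\mu_0}.
\]
The first formula shows that $E_0$ is free on $1,\mu_0$ over the ring $A=\W[\![\mu]\!]$, on which $\gamma$ acts trivially.

\subsection{Tate cohomology}

\begin{lem}\label{lem:split}
Let $J=A\mu_0\oplus A\mu_1$, a free $A[Q]$-module. As $Q$-modules,
\[
E_0=\W\oplus J,\qquad \m=2\W\oplus J,\qquad \cO=k\oplus J/2,\qquad \mu_0\cO=J/2 .
\]
\end{lem}

\begin{proof}
We have $E_0=A\oplus A\mu_0=\W\oplus A\mu\oplus A\mu_0$ and $A\mu\oplus A\mu_0=J$. The remaining statements follow because $J\subseteq\m$.
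\end{proof}

The summand $J$ has no Tate cohomology, and neither do $J/2$ or the sign twist of $J$. In particular, $\tH^*(Q,E_0)=\tH^*(Q,\W)$ is a Laurent polynomial ring over $k$ on a class of degree $2$. Also, a Tate cocycle with values in $E_0$ or $\cO$ represents a nonzero class exactly when it is a unit.

\begin{prop}\label{prop:table}
For $-10\leq t\leq2$, the $Q$-module $R_t$ and its Tate cohomology are as shown in Table~\ref{tab}.
\end{prop}

\begin{table}[ht]
\[
\begin{array}{c|c|c|c|c}
t & R_t & \text{as a $Q$-module} & \tH^{\mathrm{even}} & \tH^{\mathrm{odd}}\\ \hline
2 & E_4/2 & \cO & k & k\\
1 & E_2/2 & \mu_0\cO & 0&0\\
0 & E_0 & E_0 & k&0\\
-1,-2,-3 & 0&0&0&0\\
-4 & 2E_{-4} & E_0\otimes\mathrm{sign} & 0&k\\
-5 & 0&0&0&0\\
-6 & \mu_0(E_{-4}/2) & \mu_0\cO & 0&0\\
-7 & \mu_0(E_{-6}/2) & \cO & k&k\\
-8 & \m E_{-8} & \m & k&0\\
-9 & 0&0&0&0\\
-10 & E_{-4}/\m & k & k&k
\end{array}
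\]
\caption{The groups $R_t$ and $\tH^s(Q,R_t)$.}\label{tab}
\end{table}

\begin{proof}
In this range each stem of \eqref{eq:Einf} occupies at most one filtration, which gives the second column. We have $\gamma\delta=-\delta$, and the class $\mu_0r=r+\gamma r$ in $E_2/2$ is invariant. Multiplying or dividing by these two classes gives the third column. The last two columns follow from Lemma~\ref{lem:split}.
\end{proof}

\begin{lem}\label{lem:products}
The cup product $\tH^*(Q,R_t)\otimes\tH^*(Q,R_{t'})\to\tH^*(Q,R_{t+t'})$ is zero for $(t,t')=(-4,-7)$, $(-7,3)$ and $(-4,-4)$.
\end{lem}

\begin{proof}
Every element of $R_{-4}=2E_{-4}$ is a transfer from the trivial group, and $R_{-7}$ restricts to $E_{-7}=0$. So $R_{-4}\cdot R_{-7}=0$. Next, $R_{-7}\cdot R_3=0$ because $R_{-7}$ is torsion and $R_{-4}$ is torsion free. Finally, $R_{-4}\cdot R_{-4}=4E_{-8}\subseteq2R_{-8}$. As $R_{-8}$ is torsion free, this pairing is twice an equivariant pairing, and $2$ kills Tate cohomology.
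\end{proof}

\subsection{Generators of rank one modules}

\begin{lem}\label{lem:sign}
A free $E_0$-module of rank one with a semilinear action of $Q$ has a generator $\iota$ with $\gamma\iota=\pm\iota$.
\end{lem}

\begin{proof}
Take any generator $\iota_0$ and write $\gamma\iota_0=y\iota_0$, so that $y\cdot\gamma y=1$. The ring $E_0/\theta\cong\W[\sqrt{-1}]$ is a domain on which $\gamma$ acts trivially. Hence $\varepsilon y=1+\theta g$ for some sign $\varepsilon$ and some $g\in E_0$. The element
\[
u=\frac{\varepsilon y\mu_1-\mu_0}{\theta}=1+g\mu_1
\]
is a unit. Using $\gamma\theta=-\theta$, we find
\[
\varepsilon y\cdot\gamma u=\frac{\mu_0-\varepsilon y\mu_1}{-\theta}=u .
\]
Thus $\iota=u\iota_0$ satisfies $\gamma\iota=\varepsilon\iota$.
\end{proof}

\section{The Tate spectral sequence for $C_4/C_2$}\label{sec:tate}

We now carry out the descent from $C_2$ to $C_4$.

\subsection{Generalities}
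For $M\in\Pic_{C_4}(E)$, set
\[
D^{s,t}(M)=\pi^{C_4}_{t+s\tau}M,\qquad
\tE_1^{s,t}(M)=\pi^{C_2}_{t+s\tau}M=\pi_t^{C_2}M .
\]
The cofiber sequence $Q_+\to S^0\to S^\sigma$ gives an exact couple
\[
D^{s+1,t+1}\xrightarrow{\ a_\sigma\ }D^{s,t}\xrightarrow{\ \res\ }\tE_1^{s,t}\xrightarrow{\ \partial\ }D^{s+1,t}\xrightarrow{\ a_\sigma\ }D^{s,t-1}.
\]
Its differentials $d_n\colon\tE_n^{s,t}\to\tE_n^{s+n,t+n-1}$ are given by $d_n[x]=[\res\,y]$ when $\partial x=a_\sigma^{n-1}y$. From this description:
\begin{enumerate}
\item[(T1)] every restriction is a permanent cycle;
\item[(T2)] every boundary is represented by a restriction;
\item[(T3)] if $a_\sigma^ny=0$, then $[\res\,y]$ is in the image of $d_n$ on the $n$th page.
\end{enumerate}

The spheres $S^{n\sigma}$, $n\in\Z$, form the Greenlees filtration of $\widetilde{E}Q$, and $M^{C_2}$ is a cofree $Q$-spectrum. So this is the Tate spectral sequence of $M^{C_2}$ \cite{GM}, with
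\[
\tE_2^{s,t}(M)=\tH^s(Q,\pi_t^{C_2}M).
\]
From the second page on, $\tE_n(E)$ is a spectral sequence of commutative rings and $\tE_n(M)$ is a module over it, the products on the second page being cup products; see \cite[\S4.3]{HeM} and \cite[Chapter 6]{HR}. These pages are killed by $2$, so there are no signs. The differentials are $k$-linear: each element of $k=\tE_2^{0,0}(E)$ is a square, and so is a cycle on every page by induction. We call $\tE_n^{*,t}$ \emph{row $t$}. Table~\ref{tab} lists the rows of $\tE_2(E)$ that we need.

\subsection{The spectral sequence for $E$}
The restriction of $\dbar$ to $C_2$ is a unit multiple of $\bar r^2$. Hence $a_\lambda\dbar\in D^{1,2}(E)$ restricts to a unit multiple of $\eta_0^2$, a generator of $R_2$. It defines a permanent cycle $h$ which spans $\tE_2^{1,2}(E)$.

Since row $1$ vanishes, $h$ is nonzero on the third page. By Proposition~\ref{prop:euler} and (T3), it is $d_3$ of a nonzero class of bidegree $(-2,0)$, which we call $b^{-1}$. So row $0$ of $\tE_2(E)$ and of $\tE_3(E)$ is $k[b^{\pm1}]$, and
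\begin{equation}\label{eq:d3}
d_3b=hb^2 .
\end{equation}

By \eqref{eq:Einf}, $\delta^4$ is an invariant unit of $R_*$, so the second page is $16$-periodic in $t$. Put
\[
e=b^{-8}\delta^{-4}\in\tE_2^{-16,-16}(E).
\]
It is a $d_2$-cycle, because row $-15$ is isomorphic to row $1$. The product $R_2\otimes R_2\otimes R_2\otimes R_{-16}\to R_{-10}=k$ is given by reducing modulo $\m$ and multiplying, and $\tH^*(Q,k)$ is a graded field. It follows that $h^3e$ spans $\tE_2^{-13,-10}(E)$.

\begin{prop}\label{prop:E}
In the Tate spectral sequence for $E$:
\begin{enumerate}
\item[(a)] The line $\tE_2^{-5,-4}$ survives to the fifth page, where it is spanned by a class $w$ with $d_5w=1$.
\item[(b)] The class $h^3e$ supports a nonzero $d_4$. In particular, $h^2\neq0$ on the third page.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Rows $-1$, $-2$ and $-3$ vanish, so $1$ is nonzero on the fifth page. Since $a_\sigma^5=0$, (T3) gives $w\in\tE_5^{-5,-4}$ with $d_5w=1$. This nonzero class lies in a subquotient of the line $\tE_2^{-5,-4}$.

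(b) Let $y$ span $\tE_2^{-9,-7}$. The differentials $d_2$, $d_3$ and $d_5$ on $y$ land in rows $-6$, $-5$ and $-3$, which vanish. The differential $d_4$ lands in bidegree $(-5,-4)$, and so is zero by (a). Lemma~\ref{lem:products} gives $wy=0$, so on the fifth page
\[
y=d_5(w)\,y=d_5(wy)=0 .
\]
Thus $y$ is hit by $d_2$, $d_3$ or $d_4$. The sources have bidegrees $(-11,-8)$, $(-12,-9)$ and $(-13,-10)$. The first two groups vanish by Table~\ref{tab}, and the third is spanned by $h^3e$. Hence $d_4(h^3e)\neq0$. Since $h$ and $e$ are both present on the third page, $h^2$ is nonzero there.
\end{proof}

\subsection{The spectral sequence for an invertible module}

\begin{prop}\label{prop:descent}
Suppose that $M\in\Pic_{C_4}(E)$ restricts to $0$ in $\Pic_{C_2}(E)$ and that $\pi_0^eM$ has a $\gamma$-invariant generator. Then $M$ is $0$ or $2\tau$ in $\Pic_{C_4}(E)$.
\end{prop}

\begin{proof}
Let $\iota$ be an invariant generator of $\pi_0^eM=\pi_0^{C_2}M$. It generates $\pi_*^{C_2}M$ freely over $R_*$, so $\tE_2(M)$ is free on $\iota$. Since row $1$ vanishes, $\tE_3(M)$ is also free on $\iota$.

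\emph{The third page.} Write $d_3\iota=\alpha hb\,\iota$ with $\alpha\in k$. Lemma~\ref{lem:module} and \eqref{eq:d3} give $\alpha h^2b^2=\alpha^2h^2b^2$. By Proposition~\ref{prop:E}(b), $\alpha$ is $0$ or $1$. Let $j\in\{0,1\}$ be the corresponding integer. Then $\iota'=b^j\iota$ is a $d_3$-cycle, and $\tE_4(M)$ is free on $\iota'$.

\emph{The fourth page.} The class $w\iota'$ is nonzero here, and it is a $d_4$-cycle because row $-1$ vanishes. A class whose $d_4$ could be $w\iota'$ has the form $y\iota'$ with $y\in\tE_4^{-9,-7}(E)$. Write $d_4\iota'=z\iota'$ with $z$ in row $3$. Then
\[
d_4(y\iota')=d_4(y)\,\iota'+yz\,\iota'=0
\]
by Proposition~\ref{prop:E}(a) and Lemma~\ref{lem:products}. So $w\iota'$ defines a nonzero class $x\in\tE_5^{2j-5,-4}(M)$.

\emph{The fifth page.} Lemma~\ref{lem:products} gives $w^2=0$, so $wx=0$. Therefore
\[
0=d_5(wx)=x+w\,d_5x ,
\]
and $d_5x$ is a nonzero element of $\tE_5^{2j,0}(M)$. By (T2), it is represented by the restriction of an element of $D^{2j,0}(M)=\pi^{C_4}_{2j\tau}M$. That restriction is nonzero in $\tH^{2j}(Q,E_0\iota)$, so it is a unit multiple of $\iota$. By Lemma~\ref{lem:cofree}, $M\simeq E\wedge S^{2j\tau}$.
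\end{proof}

\begin{cor}\label{cor:relations}
In $\Pic_{C_4}(E)$ we have $4\tau=0$ and $16=2\tau\neq0$.
\end{cor}

\begin{proof}
Proposition~\ref{prop:descent} applies to $E\wedge S^{-2\tau}$, because $\gamma$ acts on $S^{2\sigma}$ with degree $1$. So $-2\tau$ is $0$ or $2\tau$, and in either case $4\tau=0$. It also applies to $E\wedge S^{16}$, by Proposition~\ref{prop:C2} and the invariance of $\delta^{-4}$. So $16$ is $0$ or $2\tau$.

Suppose that $16=0$. Then $-16-16\tau=0$, so $D^{-16,-16}(E)$ contains a unit. Its restriction represents a nonzero scalar multiple of $e$. By (T1), $e$ is a permanent cycle, and hence so is $h^3e$. This contradicts Proposition~\ref{prop:E}(b).
\end{proof}

\section{The Picard Mackey functor}\label{sec:pic}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The groups $\Pic_e(E)$ and $\Pic_{C_2}(E)$ are given by Lemma~\ref{lem:cofree} and Proposition~\ref{prop:C2}. The restriction $\Pic_{C_4}(E)\to\Z/16$ sends $1$ to $1$, so it is onto. Its kernel $K$ contains $\tau$.

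Let $M\in K$. Then $C_2$ acts trivially on $\pi_0^eM$, and Lemma~\ref{lem:sign} provides a generator with $\gamma\iota=\pm\iota$. Smashing with $S^\tau$ reverses this sign. So Proposition~\ref{prop:descent} applies to $M$ or to $M\wedge S^\tau$, and $M$ is a multiple of $\tau$. By Corollary~\ref{cor:relations}, $K=\Z/4\{\tau\}$, and $\Pic_{C_4}(E)$ has order $64$.

Since $16=2\tau$ has order $2$, the element $1$ has order $32$. The subgroup it generates meets $K$ in $\{0,2\tau\}$, and so does not contain $7+\sigma=8+\tau$. On the other hand, $2(8+\tau)=4\tau=0$. Therefore
\[
\Pic_{C_4}(E)=\Z/32\{1\}\oplus\Z/2\{7+\sigma\}.
\]

The representation $\sigma$ is trivial on $C_2$, so $\res_2^4(7+\sigma)=8$. Both restriction maps send $1$ to $1$. The transfer from $H$ to $G$ is the norm of modules $M\mapsto E\wedge_{N_H^GE}N_H^GM$ \cite{BH}, which takes $E\wedge S^V$ to $E\wedge S^{\Ind_H^GV}$. Hence
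\[
\tr_2^4(1)=1+\sigma=26+(7+\sigma),\qquad \tr_1^2(1)=\rho_2=0,
\]
the last equality because $\bar r\in\pi^{C_2}_{\rho_2}E$ is a unit.
\end{proof}

\end{document}
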